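\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp sample complexity for anisotropic random measurements with bounded entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rudelson and Zhou showed that a random matrix with independent rows and bounded entries inherits the restricted eigenvalue condition from its covariance. We determine how many rows this takes. Let the entries be bounded by $M$, let $K$ be the restricted eigenvalue constant of the covariance at sparsity $s$ and aperture $k_0$, and put $r=(1+k_0)^2M^2K^2s$. Then $C\delta^{-2}r\log(er)\log(3p/s)$ rows preserve the covariance form on the whole cone up to relative error $\delta$. We prove a matching lower bound. If the marginals also satisfy an $L_q$--$L_2$ equivalence with constant $B$ for some $q>2$, the factor $\log(er)$ improves to $\frac q{q-2}\log(eB)$. Thus bounded entries and $2+\varepsilon$ moments give the Gaussian sample size. Both upper bounds come from one new inequality for quadratic empirical processes.
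\end{abstract}

\section{Introduction}

Throughout, $C$ and $c$ denote positive absolute constants, and $X_1,\dots,X_n$ are independent random vectors in $\R^p$ with laws $\mu_1,\dots,\mu_n$. Put
\[
P=\frac1n\sum_i\mu_i,\qquad P_n=\frac1n\sum_i\delta_{X_i},\qquad
\widehat\Sigma=\frac1n\sum_iX_iX_i^T,\qquad \Sigma=\E\widehat\Sigma .
\]
Write $f_x=\ip{\cdot}{x}$ and $L_q=L_q(P)$, so that $\|f_x\|_{L_2}^2=x^T\Sigma x$. For $q>2$ let $\kappa_q=q/(q-2)$, with $\kappa_\infty=1$.

Fix an integer $1\le s\le p$ and $k_0>0$. The cone $\mathcal C$ consists of all $x$ such that $\|x_{I^c}\|_1\le k_0\|x_I\|_1$ for some $I$ with $|I|\le s$. The restricted eigenvalue (RE) constant $K=K(s,k_0,\Sigma^{1/2})$ of \cite{BRT} is the least constant such that $\|x_I\|_2\le K\|\Sigma^{1/2}x\|_2$ for all such pairs $(x,I)$. When $K<\infty$ and $\|X_i\|_\infty\le M$, set
\[
r=(1+k_0)^2M^2K^2s\ \ge1,\qquad
\Delta=\sup_{x\in\mathcal C\setminus\{0\}}\left|\frac{x^T\widehat\Sigma x}{x^T\Sigma x}-1\right| .
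\]
If $\Delta\le\delta<1$, the matrix with rows $X_i/\sqrt n$ has RE constant at most $K/\sqrt{1-\delta}$.

\subsection{Previous results}

Rudelson and Zhou \cite[Theorem 1.3]{RZ} reduced the bound $\Delta\lesssim\delta$ to a restricted isometry on $d$-sparse vectors, where
\[
d\asymp s+\delta^{-2}s\,k_0^2(1+k_0)\,K^2(s,3k_0,\Sigma^{1/2})\max_j\Sigma_{jj}.
\]
For subgaussian rows they deduced that $n\gtrsim\delta^{-2}d\log(Cp/(d\delta))$ suffices. For i.i.d.\ rows with bounded entries, \cite[Theorem 1.8]{RZ} requires
\[
n\gtrsim N\log^3N,\qquad N=\frac{M^2d\log p}{\rho\,\delta^2},
\]
where $\rho>0$ is the least $d$-sparse eigenvalue of $\Sigma$. The best later results that I know are the following.

\begin{itemize}
\item \emph{General covariance.} Brugiapaglia, Dirksen, Jung and Rauhut \cite[Theorem 1.1]{BDJR}, building on \cite{Bo14,HR}, prove a deviation bound which gives $\Delta\lesssim\delta$ for
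\[
n\gtrsim\delta^{-2}\,r\,\log^2(r/\delta)\,\log(ep).
\]

\item \emph{Flat orthogonal matrices.} Burstein, Iosevich and Krause \cite{BIK2} sample rows of a $p\times p$ matrix $H$ with $H^*H=pI$ and $|H_{ij}|=1$. They obtain the restricted isometry property for
\[
n\gtrsim\delta^{-5}\,s\,\log(2s/\delta)\,\log(2ep/s).
\]
They remark that $\delta^{-5}$ can be replaced by $\delta^{-2}\log(2/\delta)$, and they leave the sharp dependence on $\delta$ open. At fixed $\delta$ their bound matches the lower bound of \cite{BLLMR} for Walsh matrices.

\item \emph{One-sided bounds.} Oliveira \cite{Ol} sharpened the deterministic reduction. He, Lecu\'e and Mendelson \cite{LM}, and van de Geer and Muro \cite{GM} bound restricted eigenvalues from below with about $s\log p$ rows, under moment or small-ball assumptions. These results allow unbounded entries. They do not give the upper isometry bound, and their constants depend polynomially on the moment or small-ball constants.
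\end{itemize}

\subsection{New results}

Define
\[
B_q=\sup_{x\in\mathcal C\setminus\{0\}}\frac{\|f_x\|_{L_q}}{\|f_x\|_{L_2}},\qquad
\Lambda=\inf_{2<q\le\infty}\kappa_q\log(eB_q).
\]

\begin{theorem}\label{thm:RE}
Suppose that $\|X_i\|_\infty\le M$ and $K<\infty$. Let $\delta,\eta\in(0,1)$. If
\[
n\ \ge\ C\,\delta^{-2}\,r\left(\Lambda\log\frac{3p}{s}+\log\frac1\eta\right),
\]
then $\Delta\le\delta$ with probability at least $1-\eta$. Moreover:
\begin{enumerate}
\item[(a)] One always has $\Lambda\le\log(er)$.
\item[(b)] If $q>2$ and $\|f_v\|_{L_q}\le B\|f_v\|_{L_2}$ for all $\lceil r\rceil$-sparse $v$, then $\Lambda\le2\kappa_q\log(eB)$.
\end{enumerate}
\end{theorem}

Unlike \cite{RZ}, this needs no sparse eigenvalue $\rho$ and no larger cone, and it has $\delta^{-2}$ in place of $\delta^{-4}$. Part (a) replaces the factor $\log^2(r/\delta)\log(ep)$ of \cite{BDJR} by $\log(er)\log(3p/s)$. Part (b) is a reduction principle whose hypothesis concerns only the one-dimensional marginals in sparse directions. It removes the remaining factor $\log r$.

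\begin{corollary}\label{cor:iso}
Let $X_i$ be independent real or complex vectors with $\|X_i\|_\infty\le M$ and $\E X_iX_i^*=I$. If
\[
n\ge C\delta^{-2}M^2s\left(\log(eM^2s)\log\frac{3p}s+\log\frac1\eta\right),
\]
then, with probability at least $1-\eta$, $\big|\frac1n\sum_i|\ip{X_i}{x}|^2-1\big|\le\delta$ for all unit vectors $x$ with $\|x\|_1\le\sqrt s$. If also $\|f_x\|_{L_q}\le B$ for all $s$-sparse unit vectors $x$, where $q>2$, then $\log(eM^2s)$ may be replaced by $\kappa_q\log(eB)$.
\end{corollary}

For example, suppose the entries of each row are four-wise independent uniform signs. Then $B\le3^{1/4}$ for $q=4$, so $C\delta^{-2}s\log(3p/s)$ rows give the restricted isometry property, as for a Gaussian matrix.

Without a moment assumption, the bounds are sharp.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(a)] Let $k_0,K\ge1$, $r=(1+k_0)^2K^2s\ge C$ and $p\ge Cr\log^3r$. There is a law on $[-1,1]^p$ with RE constant $K$ such that, for every $n$, an i.i.d.\ sample satisfies
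\[
\Delta\ge c\min\left\{1,\sqrt{r\log r\,\log(p/r)/n}\right\}
\]
with probability at least $3/4$.
\item[(b)] Let $s\ge C$, and let $p\ge Cs\log^3s$ be a power of two. Draw the $X_i$ uniformly from the rows of the $p\times p$ Walsh matrix. If $0<\delta<1/2$ and $n\le c\,\delta^{-2}s\log s\log(p/s)$, then with probability at least $3/4$ some $s$-sparse unit vector $x$ has $x^T\widehat\Sigma x<1-\delta$.
\end{enumerate}
\end{theorem}

In the range of (a), if also $p\ge r^2/s$ and $\delta<c$, the worst-case sample size is therefore of order exactly $\delta^{-2}r\log r\log(p/s)$. Part (b) and Corollary~\ref{cor:iso} settle, for sampling with replacement, the dependence on $\delta$ left open in \cite{BIK2}. I do not claim that the factor $\log B$ is optimal for intermediate $B$, or that the lower bound holds for the cyclic Fourier matrix.

The upper bounds follow from a general inequality. Let $\|\cdot\|$ be a norm on $\R^p$. Say that $T\subset\R^p$ has \emph{budget} $D>0$ if there is a differentiable $\Psi:\R^p\to\R$ with $\Psi(0)=0$ such that, for all $\theta,z\in\R^p$ and $x\in T$,
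\begin{equation}\label{eq:budget}
\Psi(\theta+z)\le\Psi(\theta)+\ip{\nabla\Psi(\theta)}{z}+\tfrac12\|z\|^2,
\qquad |\ip{\theta}{x}|\le\Psi(\theta)+D .
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that $\|X_i\|\le1$ and that $T$ has budget $D$. Let $2<q\le\infty$ and $\sigma_q=\sup_{x\in T}\|f_x\|_{L_q}$. Then
\[
\E\sup_{x\in T}\big|(P_n-P)f_x^2\big|\le C\left(\sigma_q\sqrt{\frac{\kappa_qD}{n}}+\frac{\kappa_qD}{n}\right).
\]
\end{theorem}

Section~\ref{sec:cov} applies this to sample covariance matrices. For $2<q<4$ it removes, in expectation, a logarithmic factor from a theorem of Tikhomirov.

\subsection{Method and credit}

The decomposition into amplitude levels goes back to Bourgain \cite{Bo14} and Haviv and Regev \cite{HR}. Running a single mirror descent through all levels, so that one potential pays for all corrections, is the idea of Burstein, Iosevich and Krause \cite{BIK1,BIK2,BIK3}. Lemma~\ref{lem:code} combines sample compression \cite{FW} with a PAC-Bayesian change of measure \cite{Mc}. The lower bound applies the second moment method from hypothesis testing \cite{IS} to the subspace indicators used in \cite{BLLMR}.

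Three further ingredients give the improvement.
\begin{enumerate}
\item The descent only locates the level sets of $f_x$. On each set we apply the contraction principle to the exact function. No values are rounded, so nothing is lost in $\delta$.
\item Correction points are drawn at random from $(P_n+P)/2$. A correction at height $2^j$ then costs $O(j+1)$ bits, whatever $n$ is, and the located sets are small under $P$.
\item At height $2^j$ we use a Poisson-type exponential moment with parameter proportional to $j+1$. This cancels the cost of a correction. The $q$th moment absorbs the resulting exponential factor.
\end{enumerate}

\section{Sets with a budget}

If $T$ has budget $D$ and $t>0$, then $tT$ has budget $t^2D$, with potential $t^2\Psi(\theta/t)$. For the Euclidean norm, the unit ball has budget $1/2$, with $\Psi=\frac12\|\theta\|_2^2$. The next lemma is the standard exponential weights computation.

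\begin{lemma}\label{lem:l1}
For the norm $\|\cdot\|_\infty$, the set $\{x:\|x\|_1\le R,\ \|x\|_2\le\rho\}$ has budget $R^2\log(1+2p\rho^2/R^2)$.
\end{lemma}

\begin{proof}
By scaling, let $R=1$. Let $v$ range over the $2p$ vectors $\pm e_j$, and put $\Psi(\theta)=\log\big(\frac1{2p}\sum_ve^{\ip{\theta}{v}}\big)$. The second derivative of $\Psi$ in direction $z$ is the variance of $\ip{z}{v}$ under a probability measure on the $v$'s. It is thus at most $\|z\|_\infty^2$, which gives the first inequality in \eqref{eq:budget}.

For $x$ in the set, the weights $w_v=\ip{x}{v}_++(1-\|x\|_1)/(2p)$ form a probability vector with mean $x$. Two applications of Jensen's inequality give
\[
\ip{\theta}{x}-\Psi(\theta)\le\sum_vw_v\log(2pw_v)\le\log\Big(2p\sum_vw_v^2\Big)
=\log\big(1-\|x\|_1^2+2p\|x\|_2^2\big).
\]
The same holds for $-x$.
\end{proof}

\begin{lemma}\label{lem:contr}
Under the assumptions of Theorem~\ref{thm:main}, $|f_x(z)|\le\sqrt{2D}\,\|z\|$ for all $x\in T$. Let $h$ be $\beta$-Lipschitz with $h(0)=0$, let $A$ be a fixed Borel set, and put $H_x=h(f_x)\one_A$. Then for every $I\subset[n]$,
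\[
\E\sup_{x\in T}\Big|\sum_{i\notin I}\big(H_x(X_i)-\mu_iH_x\big)\Big|\le4\beta\sqrt{2DnP(A)} .
\]
\end{lemma}

\begin{proof}
Let $\epsilon_i$ be independent signs and $z_i$ fixed vectors. Applying \eqref{eq:budget} one summand at a time gives, for $\lambda>0$,
\[
\lambda\,\E\sup_{x\in T}\Big|\sum_i\epsilon_i\ip{z_i}{x}\Big|
\le D+\E\Psi\Big(\lambda\sum_i\epsilon_iz_i\Big)\le D+\frac{\lambda^2}2\sum_i\|z_i\|^2 .
\]
So the expected supremum is at most $(2D\sum_i\|z_i\|^2)^{1/2}$. The case of one vector is the first claim.

For the second, note that $H_x(X_i)=h(\ip{z_i}{x})$ with $z_i=\one_A(X_i)X_i$, and that $\E\sum_i\|z_i\|^2\le nP(A)$. Symmetrization and the contraction principle \cite[Theorem 4.12]{LT} cost factors $2$ and $2\beta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

For $q>3$ we have $\sigma_3\le\sigma_q$ and $\kappa_3\le3\kappa_q$. So we may assume that $\alpha:=q-2$ lies in $(0,1]$.

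The set $T$ is bounded by Lemma~\ref{lem:contr}. Exhaust a countable dense subset of $T$ by finite sets, and approximate each $X_i$ uniformly by finitely valued vectors in the unit ball. In this way we may assume that $T$ is finite and that $P$ has finite support $\mathcal X$.

The case $\sigma_q=0$ is trivial, so we scale $T$ to have $\sigma_q=1$. Then $2D\ge1$. Let $J\ge0$ be the largest integer with $4^J\le2D$. Then $|f_x|<2^{J+1}$ on $\mathcal X$ for all $x\in T$.

Let $\hat x\in T$ be a function of the sample that maximizes $|(P_n-P)f_x^2|$, and write $f=f_{\hat x}$. Since $1/\alpha\le\kappa_q$, it suffices to show
\begin{equation}\label{eq:goal}
\E\,n|(P_n-P)f^2|\le C\big(\sqrt{Dn/\alpha}+D/\alpha\big).
\end{equation}

\subsection{A randomized descent}

The \emph{letters} are the elements of the disjoint union $[n]\sqcup\mathcal X$. A letter $i\in[n]$ has weight $\pi(i)=1/(2n)$ and vector $v_i=X_i$. A letter $z\in\mathcal X$ has weight $\pi(z)=P(\{z\})/2$ and vector $v_z=z$. Thus $\pi$ is a nonrandom probability measure, and its image under $a\mapsto v_a$ is
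\[
\nu=(P_n+P)/2 .
\]
Put $\gamma_l=2^{-8|l|}$ for $l\in\mathbb Z$. Fix $L\ge J$ with $\gamma_L<\min_a\pi(a)$.

Start from $\theta=0$ and run stages $l=J,J-1,\dots,-L$, never resetting $\theta$. Stage $l$ is the following loop.
\begin{enumerate}
\item Let $g=\ip{\cdot}{\nabla\Psi(\theta)}$. Call a letter $a$ \emph{bad} if $|f(v_a)-g(v_a)|>2^l$.
\item If $\pi(\text{bad})\le\gamma_l$, record a stop symbol, set $g_l=g$, and end the stage.
\item Otherwise draw $a$ from $\pi$ conditioned on being bad, using fresh randomness. Let $\tau$ be the sign of $f(v_a)-g(v_a)$. Record the symbol $(a,\tau)$, replace $\theta$ by $\theta+\tau2^lv_a$, and return to step 1.
\end{enumerate}
From now on, expectations include this extra randomness.

By \eqref{eq:budget}, the potential $\Psi(\theta)-\ip{\theta}{\hat x}+D$ is nonnegative, and it starts at $D$. Step 3 changes it by at most
\[
-2^l|f(v_a)-g(v_a)|+4^l/2\le-4^l/2 .
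\]
So the procedure terminates. Let $t_l$ be the number of symbols recorded in stage $l$, including the stop symbol. Then, surely,
\begin{equation}\label{eq:steps}
\sum_{l=-L}^J4^lt_l\le2D+\tfrac43\,4^J\le5D .
\end{equation}
The stopping rule and the choice of $L$ give
\begin{equation}\label{eq:approx}
\nu\big(|f-g_l|>2^l\big)\le\gamma_l\quad(-L\le l\le J),\qquad
|f-g_{-L}|\le2^{-L}\ \text{ on }\mathcal X .
\end{equation}
Define the length and the cost of the record through stage $l$ by
\begin{equation}\label{eq:cost}
N_l=\sum_{m=l}^Jt_m,\qquad
b_l=\sum_{m=l}^Jt_m\log\frac4{\gamma_m}\le6\sum_{m=l}^J(|m|+1)t_m .
\end{equation}

\subsection{Deviation on a set located by the descent}

For a function $h$ and a set $A$, write $S(h,A)=n\,|(P_n-P)(h(f)\one_A)|$.

\begin{lemma}\label{lem:code}
Fix a stage $l$ and $\lambda>0$. Let $A\subset\mathcal X$ be obtained from $g_J,\dots,g_l$ by a nonrandom rule. Let $h:\R\to[0,1]$ be $\beta$-Lipschitz with $h(0)=0$. Then
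\[
\E S(h,A)\le\E\Big[4\beta\sqrt{2DnP(A)}+\lambda e^\lambda nP(A)+\frac{b_l}\lambda+\min\{N_l,2n\nu(A)\}\Big].
\]
\end{lemma}

\begin{proof}
\emph{Words.} A word $w$ is a sequence of blocks indexed by $J,\dots,l$. Each block is a finite string of symbols $(a,\tau)$ followed by a stop symbol. Give $(a,\tau)$ weight $\pi(a)/4$ and the stop symbol weight $1/2$. Let $\Pi(w)$ be the product of the weights in $w$. The symbols $(a,\tau)$ have total weight $1/2$, so $\sum_w\Pi(w)=1$. Define the cost $b(w)$ as in \eqref{eq:cost}.

Let $\omega$ be the actual record through stage $l$. Given the sample and the past, a symbol $(a,\tau)$ is produced in stage $m$ with probability at most $\pi(a)/\gamma_m$. Hence
\begin{equation}\label{eq:lik}
\Pr(\omega=w\mid X_1,\dots,X_n)\le\Pi(w)e^{b(w)} .
\end{equation}

\emph{A fixed word.} Fix $w$, and let $I(w)$ be the set of letters from $[n]$ that occur in it. Performing the updates listed in $w$ and then applying the rule produces a set $A_w$. This set depends only on $(X_i)_{i\in I(w)}$. Put $H_x=h(f_x)\one_{A_w}$ and
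\[
Z_w=\max_{x\in T}\Big|\sum_{i\notin I(w)}\big(H_x(X_i)-\mu_iH_x\big)\Big| .
\]
Condition on $(X_i)_{i\in I(w)}$. By Lemma~\ref{lem:contr}, the conditional mean of $Z_w$ is at most $4\beta\sqrt{2DnP(A_w)}$.

Changing one of the remaining $X_i$ from $z$ to $z'$ changes $Z_w$ by at most $\max\{\one_{A_w}(z),\one_{A_w}(z')\}$. So the Doob martingale differences $d_i$ of $Z_w$ satisfy $|d_i|\le1$ and $\E[d_i^2\mid\text{past}]\le2\mu_i(A_w)$. From $e^y\le1+y+\frac12y^2e^{|y|}$ we get
\[
\E[e^{\lambda d_i}\mid\text{past}]\le\exp\big(\lambda^2e^\lambda\mu_i(A_w)\big).
\]
Therefore $\E e^{U_w}\le1$, where
\[
U_w=\lambda Z_w-4\lambda\beta\sqrt{2DnP(A_w)}-\lambda^2e^\lambda nP(A_w).
\]

\emph{The actual word.} Each $U_w$ is a function of the sample. By \eqref{eq:lik},
\[
\E e^{U_\omega-b(\omega)}\le\sum_w\Pi(w)\,\E e^{U_w}\le1 .
\]
Jensen's inequality gives $\E U_\omega\le\E b_l$. Since $A_\omega=A$, this bounds $\E Z_\omega$ by the first three terms in the statement.

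Finally, each omitted index $i\in I(\omega)$ contributes at most $\min\{1,\one_A(X_i)+\mu_i(A)\}$ to $S(h,A)$. There are at most $N_l$ such indices. Hence $S(h,A)\le Z_\omega+\min\{N_l,2n\nu(A)\}$.
\end{proof}

\subsection{Decomposition into levels}

For $0\le j\le J$ put
\[
h_j(u)=4^{-j-4}\big(\min\{u^2,4^{j+4}\}-\min\{u^2,4^{j+3}\}\big).
\]
This function takes values in $[0,1]$, is $2^{-j}$-Lipschitz, and vanishes for $|u|\le2^{j+3}$. On $\mathcal X$ we have the identity
\[
f^2=\min\{f^2,64\}+256\sum_{j=0}^J4^jh_j(f).
\]
Define subsets of $\mathcal X$ by
\[
A_j=\{|g_j|>2^{j+1}\},\qquad F_{j,j}=\{|g_j-g_{-j}|>2^{j+1}\},
\]
\[
F_{j,k}=\{|g_{1-k}-g_{-k}|>2^{2-k}\}\qquad(j<k\le L).
\]
Outside $A_j\cup F_{j,j}\cup\dots\cup F_{j,L}$, the triangle inequality and \eqref{eq:approx} give
\[
|f|\le2^{j+1}+2^{j+1}+\sum_{k=j+1}^L2^{2-k}+2^{-L}\le2^{j+2}+2^{2-j}\le2^{j+3},
\]
so $h_j(f)=0$ there. Make the sets disjoint by putting
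\[
A_{j,k}=F_{j,k}\setminus\Big(A_j\cup\bigcup_{j\le k'<k}F_{j,k'}\Big)\qquad(j\le k\le L).
\]
The set $A_j$ is determined by $g_j$, and $A_{j,k}$ is determined by $g_J,\dots,g_{-k}$. By \eqref{eq:approx},
\begin{equation}\label{eq:sizes}
P(A_j)\le P(|f|>2^j)+2\gamma_j,\qquad \nu(A_{j,k})\le257\gamma_k .
\end{equation}
For the second bound, note that $\nu(F_{j,j})\le2\gamma_j$ and that $\nu(F_{j,k})\le\gamma_{k-1}+\gamma_k$ for $k>j$.

Applying Lemma~\ref{lem:contr} to the $16$-Lipschitz function $\min\{u^2,64\}$, we obtain
\begin{equation}\label{eq:split}
\E\,n|(P_n-P)f^2|\le C\sqrt{Dn}+256\sum_{j=0}^J4^j\,\E S(h_j,A_j)
+256\sum_{j=0}^J\sum_{k=j}^L4^j\,\E S(h_j,A_{j,k}).
\end{equation}

\subsection{The sets $A_j$}

Since $P|f|^q\le1$ and $2<q\le3$, \eqref{eq:sizes} gives, surely,
\begin{equation}\label{eq:mom}
\sum_{j=0}^J2^{qj}P(A_j)\le\frac{P|f|^q}{1-2^{-q}}+2\sum_{j\ge0}2^{-5j}\le4 .
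\end{equation}
Let $0<\lambda\le\alpha/4$. Apply Lemma~\ref{lem:code} to $(h_j,A_j)$ at stage $j$, with parameter $\lambda_j=\lambda(j+1)$. We bound the four resulting sums over $j$ pointwise.

First, the Cauchy--Schwarz inequality and \eqref{eq:mom} give
\[
\sum_j4^j2^{-j}\sqrt{P(A_j)}\le2\Big(\sum_{j\ge0}2^{-\alpha j}\Big)^{1/2}\le\frac C{\sqrt\alpha}.
\]
Second, $e^{\lambda_j}\le2\cdot2^{\alpha j/2}$ and $j+1\le3\alpha^{-1}2^{\alpha j/2}$. Hence
\[
\sum_j4^j\lambda_je^{\lambda_j}P(A_j)\le\frac{6\lambda}\alpha\sum_j2^{qj}P(A_j)\le\frac{24\lambda}\alpha .
\]
Third, the sequence $4^j/(j+1)$ at least doubles at each step. By \eqref{eq:cost} and \eqref{eq:steps},
\[
\sum_j\frac{4^jb_j}{\lambda_j}\le\frac6\lambda\sum_{m=0}^J(m+1)t_m\sum_{j=0}^m\frac{4^j}{j+1}
\le\frac{12}\lambda\sum_{m=0}^J4^mt_m\le\frac{60D}\lambda .
\]
Fourth, $\sum_j4^jN_j\le\frac43\sum_m4^mt_m\le7D$.

Choosing $\lambda=\min\{\alpha/4,\sqrt{\alpha D/n}\}$, we conclude that
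\begin{equation}\label{eq:mainpart}
\sum_j4^j\,\E S(h_j,A_j)\le C\Big(\sqrt{\frac{Dn}\alpha}+\frac{\lambda n}\alpha+\frac D\lambda\Big)
\le C\Big(\sqrt{\frac{Dn}\alpha}+\frac D\alpha\Big).
\end{equation}

\subsection{The sets $A_{j,k}$}

Fix $j\le k$, and put $u=257n\gamma_k$ and $b=30(k+1)4^kD$. For $m\ge-k$ we have $(|m|+1)4^{-m}\le(k+1)4^k$. So \eqref{eq:steps} and \eqref{eq:cost} give $N_{-k}\le b_{-k}\le b$. By \eqref{eq:sizes}, $nP(A_{j,k})\le2n\nu(A_{j,k})\le2u$.

If $b\ge u$, then trivially $S(h_j,A_{j,k})\le2n\nu(A_{j,k})\le2\sqrt{bu}$. If $b<u$, apply Lemma~\ref{lem:code} at stage $-k$ with parameter $\sqrt{b/u}<1$. Since $D\le b$, each of its four terms is at most $C\sqrt{bu}$. In both cases
\[
\E S(h_j,A_{j,k})\le C\sqrt{bu}\le C\sqrt{k+1}\,8^{-k}\sqrt{Dn}.
\]
The double sum in \eqref{eq:split} is therefore at most $C\sqrt{Dn}\sum_{k\ge0}\sqrt{k+1}\,2^{-k}\le C\sqrt{Dn}$. Together with \eqref{eq:mainpart}, this proves \eqref{eq:goal} and Theorem~\ref{thm:main}. \qed

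\section{Restricted eigenvalues and restricted isometry}

We use Talagrand's concentration inequality in Massart's form \cite[Theorem 3]{Ma}. Let the $X_i$ be independent, and let $\mathcal G$ be a countable class of functions bounded in absolute value by $b$. Put $Z=\sup_{g\in\mathcal G}|\sum_i(g(X_i)-\mu_ig)|$ and $v=\sup_{g\in\mathcal G}\sum_i\operatorname{Var}g(X_i)$. Then for every $t>0$,
\begin{equation}\label{eq:tal}
\Pr\big(Z>2\E Z+C\sqrt{vt}+Cbt\big)\le e^{-t}.
\end{equation}

\begin{proposition}\label{prop:tail}
Let $\|X_i\|_\infty\le1$, $r>0$, $1\le s\le p$, $2<q\le\infty$ and $B\ge1$. Suppose that every $x\in T$ satisfies
\[
\|x\|_1^2\le r,\qquad\|x\|_2^2\le r/s,\qquad\|f_x\|_{L_2}\le1,\qquad\|f_x\|_{L_q}\le B .
\]
For $t>0$ put $d=r\,(\kappa_q\log(eB)\log(3p/s)+t)$. Then with probability at least $1-e^{-t}$,
\[
\sup_{x\in T}|(P_n-P)f_x^2|\le C\big(\sqrt{d/n}+d/n\big).
\]
\end{proposition}

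\begin{proof}
By Lemma~\ref{lem:l1}, $T$ has budget $r\log(3p/s)$. Put $\vartheta=1/\log(eB)$, and define $q'$ by $1/q'=(1-\vartheta)/2+\vartheta/q$. Then $\kappa_{q'}=\kappa_q\log(eB)$, and H\"older's inequality gives $\sigma_{q'}\le B^\vartheta\le e$. Theorem~\ref{thm:main} with exponent $q'$ bounds the expectation.

Also $f_x^2\le r$ almost surely and $Pf_x^4\le r$. Apply \eqref{eq:tal} to a countable dense subset of $T$, with $b=r$ and $v\le nr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RE}]
Dividing the $X_i$ by $M$ replaces $K$ by $MK$ and leaves $r$, $\Lambda$ and $\Delta$ unchanged. So let $M=1$. Put $T=\{x\in\mathcal C:x^T\Sigma x=1\}$, so that $\Delta=\sup_{x\in T}|(P_n-P)f_x^2|$.

Let $x\in T$, and let $I$ index its $s$ largest coordinates in absolute value. The cone inequality holds for this $I$. Hence $\|x_I\|_2\le K$ and $\|x\|_1\le(1+k_0)\sqrt s\,K=\sqrt r$. Moreover,
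\[
\|x_{I^c}\|_2^2\le\|x_{I^c}\|_1\|x_I\|_1/s\le k_0\|x_I\|_2^2,
\]
so $\|x\|_2^2\le(1+k_0)K^2\le r/s$. The main assertion now follows from Proposition~\ref{prop:tail}, with $B=B_q$ and $q$ nearly attaining the infimum that defines $\Lambda$.

For (a), note that $B_\infty\le\sup_{x\in T}\|x\|_1\le\sqrt r$.

For (b) we use Maurey's argument. Given $x\in T$, consider the random vector equal to $\|x\|_1\operatorname{sgn}(x_j)e_j$ with probability $|x_j|/\|x\|_1$. Let $v$ be the average of $\lceil r\rceil$ independent copies of it. Then $v$ is $\lceil r\rceil$-sparse, $\E v=x$, and $\E\|f_v\|_{L_2}^2\le1+\|x\|_1^2/\lceil r\rceil\le2$. Thus
\[
\|f_x\|_{L_q}\le\E\|f_v\|_{L_q}\le B\,\E\|f_v\|_{L_2}\le\sqrt2\,B .
\]
So $B_q\le\sqrt2B$, which gives (b) since $B\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iso}]
Identify $\mathbb C^p$ with $\R^{2p}$. The real and imaginary parts of $\ip{X_i}{x}$ are real linear forms in $Mx$ with coefficients bounded by $1$. Both are dominated by $|\ip{X_i}{x}|$. Apply Proposition~\ref{prop:tail} to each, in dimension $2p$ and with $r=2M^2s$.

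For the first assertion take $q=\infty$ and $B=\sqrt r$. For the second, split $x$ into blocks of $s$ coordinates in decreasing order of modulus. The Euclidean norms of the blocks sum to at most $\|x\|_2+\|x\|_1/\sqrt s\le2$. Hence $\|f_x\|_{L_q}\le2B$.
\end{proof}

\section{The lower bound}

\begin{lemma}\label{lem:walsh}
Let $k$ be a sufficiently large integer, let $m$ be an integer with $2^m\ge k^3$, and put $u=2^k$. Let $y_1,\dots,y_n$ be independent and uniform in $\mathbb F_2^{k+m}$, and put $\varepsilon=\min\{1,\sqrt{ukm/(6n)}\}$. With probability at least $3/4$, there is a $k$-dimensional subspace $W$ such that
\[
R_W:=\frac un\,\#\{i:y_i\in W^\perp\}\le1-\frac\varepsilon2 .
\]
\end{lemma}

\begin{proof}
Here $o(1)$ denotes a quantity that tends to $0$ as $k\to\infty$, uniformly in $m$ and $n$. Let $\mathcal E$ be the event in the statement, and let $\mathbb U$ be the law of the sample.

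Let $Q_W$ have density $1-\varepsilon(\one_{W^\perp}-1/u)$ with respect to the uniform measure on $\mathbb F_2^{k+m}$. Under $Q_W^{\otimes n}$, the variable $R_W$ has mean $1-\varepsilon+\varepsilon/u$ and variance at most $u/n$. If $\varepsilon<1$, then $u/n=6\varepsilon^2/(km)$ and we use Chebyshev's inequality. If $\varepsilon=1$, the mean is $1/u$ and we use Markov's inequality. In both cases $Q_W^{\otimes n}(\mathcal E)=1-o(1)$.

Let $\mathbb Q$ be the average of $Q_W^{\otimes n}$ over all $k$-dimensional $W$. Then $\mathbb Q(\mathcal E)=1-o(1)$. By the Cauchy--Schwarz inequality, it suffices to prove that $\int(d\mathbb Q/d\mathbb U)^2\,d\mathbb U\le1+o(1)$.

Let $W,W'$ be independent uniform $k$-dimensional subspaces, and put $t=\dim(W\cap W')$. The set $W^\perp\cap W'^\perp$ has measure $2^t/u^2$. Therefore
\[
\int\Big(\frac{d\mathbb Q}{d\mathbb U}\Big)^2d\mathbb U
=\E\Big(1+\varepsilon^2\,\frac{2^t-1}{u^2}\Big)^n
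\le\E\exp\Big(\frac{km}6\cdot\frac{2^t-1}{2^k}\Big).
\]
If $t=0$ or $t<k-m/2$, the exponent is at most $km2^{-m/2}\le m2^{-m/6}=o(1)$.

Now consider a value $t\ge\max\{1,k-m/2\}$. By convexity $(2^t-1)/2^k\le t/k$, so the exponent is at most $mt/6$. The space $W$ has at most $4\cdot2^{t(k-t)}$ subspaces of dimension $t$, and each lies in $W'$ with probability at most $2^{-mt}$. So this value of $t$ has probability at most $4\cdot2^{-mt/2}$. All such values together contribute at most
\[
4\sum_{t\ge1}\big(2^{-1/2}e^{1/6}\big)^{mt}=o(1),
\]
since $2^{-1/2}e^{1/6}<1$ and $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\chi(y)=((-1)^{\zeta\cdot y})_{\zeta\in\mathbb F_2^{k+m}}$ be a row of the Walsh matrix. For a $k$-dimensional subspace $W$, the vector $v_W=\one_W/\sqrt u$ is a $u$-sparse unit vector, and $\ip{\chi(y)}{v_W}^2=u\one_{W^\perp}(y)$.

For (b), let $u=2^k$ be the largest power of two not exceeding $s$, and write $p=2^{k+m}$. Then $v_W^T\widehat\Sigma v_W=R_W$. The assumptions give $2^m\ge k^3$ and $\varepsilon>2\delta$, so Lemma~\ref{lem:walsh} applies.

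For (a), let $u=2^k$ and $2^{k+m}$ be the largest powers of two not exceeding $k_0^2K^2s$ and $p-s$, respectively. Then $r/8\le u\le r$ and $2^m\ge p/(4r)\ge k^3$. Take
\[
X=(\xi/K,\ \chi(y),\ \xi'),
\]
where $y$ is uniform, $\xi$ consists of $s$ independent signs, and further independent signs $\xi'$ fill the remaining coordinates. Then $\Sigma=\operatorname{diag}(K^{-2}I_s,I_{p-s})$, whose RE constant is exactly $K$.

For $\tau\in\{\pm1\}^s$ put $x_\tau=(K\tau/\sqrt s,\ v_W,\ 0)$. This vector lies in $\mathcal C$ because $\|v_W\|_1=\sqrt u\le k_0K\sqrt s$. It satisfies $x_\tau^T\Sigma x_\tau=2$. The average of $x_\tau^T\widehat\Sigma x_\tau$ over $\tau$ is exactly $1+R_W$. So $\Delta\ge\varepsilon/4$ on the event of Lemma~\ref{lem:walsh}. Finally, $ukm\ge c\,r\log r\log(p/r)$.
\end{proof}

\section{A consequence for sample covariance matrices}\label{sec:cov}

Let $\sigma_q=\sup_{\|x\|_2=1}\|f_x\|_{L_q}$. If $\|X_i\|_2\le R$, then Theorem~\ref{thm:main} for the Euclidean ball gives
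\begin{equation}\label{eq:cov}
\E\|\widehat\Sigma-\Sigma\|_{\rm op}\le C\big(\sigma_qR\sqrt{\kappa_q/n}+\kappa_qR^2/n\big).
\end{equation}
For $R=O(\sqrt p)$, $\sigma_q=O(1)$ and $n\ge p$, this is the rate $\sqrt{p/n}$ for every fixed $q>2$.

Tikhomirov \cite{Ti} proved a high-probability bound for isotropic i.i.d.\ vectors, without assuming boundedness. It is $n^{-1}\max_i\|X_i\|_2^2$ plus $\sqrt{p/n}$ when $q>4$. For $2<q\le4$ the second term is $(p/n)^{1-2/q}\log^4(n/p)$, and he raised the question of removing the logarithm. For $q<4$ it can be removed in expectation.

\begin{corollary}
Let the $X_i$ be i.i.d., $n\ge p$ and $2<q<4$. Then, with $C_q$ depending only on $q$,
\[
\E\|\widehat\Sigma-\Sigma\|_{\rm op}\le C_q\Big(\sigma_q^2\,(p/n)^{1-2/q}+\frac1n\E\max_i\|X_i\|_2^2\Big).
\]
\end{corollary}

\begin{proof}
Normalize $\sigma_q=1$. Then $\E\|X_1\|_2^q\le p^{q/2}$ by Minkowski's inequality. For $G\subset\R^p$, let $e(G)$ be the expected error for the vectors $X_i\one_G(X_i)$. This quantity is subadditive over disjoint sets.

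Suppose that $\|z\|_2\le R$ on $G$ and that $\gamma=P(G)>0$. The law $P(\cdot\mid G)$ has $q$th moment parameter at most $\gamma^{-1/q}$. Its second moment matrix has norm at most $R\gamma^{-1/q}$. Condition on the set of indices with $X_i\in G$, whose size $N$ is binomial, and apply \eqref{eq:cov} to these $N$ vectors. Since $\E\sqrt N$ and $\E|N-n\gamma|$ are both at most $\sqrt{n\gamma}$, we get
\begin{equation}\label{eq:shell}
e(G)\le C_q\big(\gamma^{1/2-1/q}R/\sqrt n+R^2/n\big).
\end{equation}

Let $k_*$ be the least integer with $2^{qk_*}\ge n/p$. Apply \eqref{eq:shell} to the ball of radius $\sqrt p$ and to the shells $2^{k-1}\sqrt p<\|z\|_2\le2^k\sqrt p$ for $1\le k\le k_*$. On the $k$th shell, $\gamma\le2^{-q(k-1)}$. As $q<4$, the total is at most
\[
C_q\sum_{k=0}^{k_*}\big(2^{k(2-q/2)}\sqrt{p/n}+4^kp/n\big)\le C_q(p/n)^{1-2/q}.
\]

Now put $R^2=2\E\max_i\|X_i\|_2^2$. The set $\{2^{k_*}\sqrt p<\|z\|_2\le R\}$ has $\gamma\le p/n$. By \eqref{eq:shell} and the arithmetic--geometric mean inequality, it contributes at most $C_q((p/n)^{1-2/q}+R^2/n)$.

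What remains contributes at most $2\E\|X_1\|_2^2\one\{\|X_1\|_2>R\}$. By Markov's inequality, $\Pr(\max_i\|X_i\|_2\le R)\ge1/2$. Considering the events on which exactly one norm exceeds $R$ gives
\[
\E\max_i\|X_i\|_2^2\ge\frac n2\,\E\|X_1\|_2^2\one\{\|X_1\|_2>R\}.
\]
So this last contribution is at most $2R^2/n$.
\end{proof}

\end{document}
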